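\documentclass[12pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\def\pf{\noindent{\bf Proof. }}
\def\B{{\cal B}}
\def\rk{{\rm rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{On Lusztig's map, spherical classes\\ and lines in the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carnovale and Costantini proved that Lusztig's map $\Psi$ sends a spherical unipotent conjugacy class $\gamma$ to the class of the Weyl group element whose Bruhat cell meets $\gamma$ in a dense subset. We give a short proof which is the same for all root systems and all characteristics. It consists in following the relative position of a flag and its translate along projective lines in the flag variety. The two properties of spherical classes on which the original proof depends are obtained on the way, without any classification.
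\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$, with Borel subgroup $B$ and Weyl group $W$. For $k={\mathbb C}$, Kazhdan and Lusztig \cite{KL} attached a conjugacy class of $W$ to each unipotent class of $G$. Lusztig later used the Bruhat decomposition to construct, in any characteristic, a surjection $\phi$ in the opposite direction \cite{L1} and a section $\Psi$ of $\phi$ \cite{L2}. The class $\Psi(\gamma)$ is the member of $\phi^{-1}(\gamma)$ whose elements have the smallest fixed space.

A conjugacy class $\gamma$ of $G$ is spherical if it contains a dense $B$-orbit. For such classes $\Psi$ can be read off from the element $w_\gamma\in W$ for which $\gamma\cap Bw_\gamma B$ is dense in $\gamma$. This is the main result of Carnovale and Costantini in \cite{CC}:

\medskip

\noindent{\bf Theorem}\;{\em In every characteristic, $\Psi$ maps a spherical unipotent class $\gamma$ to the conjugacy class of $w_\gamma$ in $W$.}

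\medskip

Their proof combines four earlier results. The first is that a spherical class meets only Bruhat cells of involutions \cite{Ca1}. The second is the formula $\dim\gamma=\ell(w_\gamma)+\rk(1-w_\gamma)$ \cite{CCC,Ca1,Lu}. Both are extended to the remaining characteristics, the first to $2$ and the second to the bad primes, through the classification of spherical unipotent classes \cite{Co1}. The third is a comparison of the cells attached to one class of $W$ \cite{CLT}, which rests on a theorem of Geck, Kim and Pfeiffer \cite{GKP}. The fourth is the description of involutions of maximal length by Perkins and Rowley \cite{PR}. The later treatment of spherical strata in \cite[\S5]{Ca3} builds on the same results.

The purpose of this note is to prove the Theorem without quoting any of them. We fix $x\in\gamma$ and look at the relative position of $z$ and $xz$ as $z$ moves along a line in $G/B$. If this position is an involution at one point of the line, a computation in rank one describes it at all the others. Three short inductions follow. Sweeping out $G/B$ by lines from the Springer fibre of $x$ shows that only involutions occur. Sweeping it out from a single point shows that $\rk(1-w)$ is largest on the class of $w_\gamma$, and only there. Descending along lines to the Springer fibre gives the dimension formula. Elements of maximal length in a class of $W$ play no role. In particular we obtain a uniform proof of the following criterion.

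\medskip

\noindent{\bf Proposition}\;{\em A conjugacy class $\gamma$ is spherical if and only if it meets only cells of involutions, if and only if $\dim\gamma=\ell(w_\gamma)+\rk(1-w_\gamma)$.}

\medskip

The criterion itself is known. It is due to \cite{CCC,Ca1,Ca2} in zero or good odd characteristic, and it was completed in \cite{Co1,Co2} by classifying the spherical classes.

Apart from the textbook theory of reductive groups, we quote two facts. One is the existence of $\phi$, which is needed to state the Theorem. The other is the finiteness of the number of $B$-orbits in a spherical variety.

\section{Notation}

The characteristic of $k$ is arbitrary. We write $B=TU$, with $T$ a maximal torus and $U$ the unipotent radical, and we put $\B=G/B$ and $N=\dim\B=\dim U$. For $w\in W$, a representative in the normalizer of $T$ is denoted by $\dot w$, and
$$\rho(w)=\ell(w)+\rk(1-w),$$
where $\ell$ is the length and the rank is taken in the reflection representation. The Bruhat order is denoted by $\leq$. The identity counts as an involution.

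For a conjugacy class $\gamma$ of $G$, let $W_\gamma=\{w\in W~|~\gamma\cap BwB\neq\emptyset\}$ and let $C^\gamma$ be the conjugacy class of $w_\gamma$ in $W$.

Let $C$ be a class in $W$ and let $w$ have minimal length in $C$. Among the unipotent classes meeting $BwB$ there is one which lies in the closure of all the others, and it does not depend on $w$. This class is $\phi(C)$; see \cite[Theorem 0.4]{L1}, and \cite[\S4]{L1}, \cite{L3} for bad characteristic. By definition \cite[Theorem 0.2]{L2}, $\Psi(\gamma)$ is the unique class in $\phi^{-1}(\gamma)$ on which $\dim\ker(1-w)$ is minimal, that is, on which $\rk(1-w)$ is maximal.

The finiteness theorem is due to Brion and Vinberg in characteristic zero.

\begin{theorem}\label{finite}(\cite{Br,Vi}, \cite[\S2]{Kn}) If an irreducible $G$-variety has a dense $B$-orbit, then it has finitely many $B$-orbits. In particular, every class in the closure of a spherical conjugacy class is spherical.
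\end{theorem}

Given $\gamma$, we fix $x\in\gamma$ with centralizer $H$, and we define $f\colon\B\to W$ by
$$f(gB)=w\quad\mbox{if}\quad g^{-1}xg\in BwB.$$
This function is $H$-invariant and its image is $W_\gamma$. The sets $Y_w=f^{-1}(w)$ are locally closed, and $\bigcup_{y\leq w}Y_y$ is closed. Hence every closed irreducible $X\subseteq\B$ has a {\em generic value} $w(X)$, taken by $f$ on a dense open subset of $X$, and $f\leq w(X)$ on $X$. We have $w(\B)=w_\gamma$. The Springer fibre $Y_1$ is closed, $H$-stable and non-empty. The $H$-orbits in $\B$ and the $B$-orbits in $\gamma$ are both indexed by $H\backslash G/B$.

For a simple reflection $s$, let $P_s=B\cup BsB$. A {\em line of type $s$} is a fibre $gP_s/B\cong{\mathbb P}^1$ of the bundle $\B\to G/P_s$. Since $P_swP_s$ is the union of the cells indexed by $\langle s\rangle w\langle s\rangle$, the values of $f$ on such a line lie in a single double coset of $\langle s\rangle$.

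For $X\subseteq \B$, let $X^s$ be the union of the lines of type $s$ that meet $X$. If $X$ is closed, irreducible or $H$-stable, then so is $X^s$. Moreover, $\dim X^s\leq\dim X+1$ for $X$ locally closed. We fix a reduced expression $s_1\cdots s_N$ of the longest element of $W$. Then $P_{s_1}\cdots P_{s_N}=G$, so
\begin{equation}\label{sweep}
\mbox{if $X_0\neq\emptyset$ and $X_i=(X_{i-1})^{s_i}$ for $1\leq i\leq N$, then $X_N=\B$.}
\end{equation}

We will need two classical estimates, which hold for every class $\gamma$. The first is in \cite[Theorem 5]{CCC} and the second is Steinberg's \cite{St}. We include the proofs.

\begin{lemma}\label{estimates}
\begin{enumerate}
\item If $y\in BwB$, then its $B$-orbit has dimension at least $\rho(w)$.
\item $\dim\gamma+2\dim Y_1\leq 2N$.
\end{enumerate}
\end{lemma}
\pf Put $U_w=U\cap\dot wU\dot w^{-1}$. It has dimension $N-\ell(w)$, and $B\cap\dot wB\dot w^{-1}=TU_w$.

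1. Conjugating by $B$, we may assume $y=\dot wb$ with $b\in B$. If $c\in B$ centralizes $y$, then $\dot w^{-1}c\dot w=bcb^{-1}$. Thus $c=tu\in TU_w$, and comparing components in $T$ shows that $w$ fixes $t$. So the centralizer of $y$ in $B$ has dimension at most $\dim T-\rk(1-w)+N-\ell(w)=\dim B-\rho(w)$.

2. The variety of triples $(y,z,z')\in\gamma\times\B\times\B$ with $yz=z$ and $yz'=z'$ has dimension $\dim\gamma+2\dim Y_1$. Project it to $\B\times\B$, which is the union of the $G$-orbits of the pairs $(B,\dot wB)$. The orbit of $(B,\dot wB)$ has dimension $N+\ell(w)$, and the fibre over this pair is $\gamma\cap TU_w$. The semisimple part of $tu\in TU_w$ is conjugate to $t$, so the fibre lies in finitely many cosets $tU_w$ and has dimension at most $N-\ell(w)$. The total dimension is therefore at most $2N$.\hfill$\Box$

\section{The main result}

We start with a well-known property of involutions, see \cite[Lemma 3.2]{Sp}.

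\begin{lemma}\label{coset}Let $w$ be an involution and let $s=s_\alpha$ be a simple reflection. Then $D=\langle s\rangle w\langle s\rangle$ contains exactly two involutions $v<v'$, and one of the following holds:
\begin{enumerate}
\item[(a)] $D=\{v,v'\}$, where $v'=sv=vs$, $v\alpha=\alpha$ and $\rk(1-v')=\rk(1-v)+1$;
\item[(b)] $D=\{v,sv,vs,v'\}$ has four elements, where $v'=svs$ and $\ell(v')=\ell(v)+2$.
\end{enumerate}
In both cases $v$ is the shortest element of $D$ and $\rho(v')=\rho(v)+2$.
\end{lemma}
\pf If $sw=ws$, then $D=\{w,ws\}$. The shorter element $v$ sends $\alpha$ to a positive root equal to $\pm\alpha$, hence to $\alpha$. Then $vs$ agrees with $v$ on $\alpha^\perp$ and sends $\alpha$ to $-\alpha$, which gives (a).

If $sw\neq ws$, then $sw$ and $ws$ are inverse to each other and are not involutions. As $w\alpha\neq\pm\alpha$, the roots $w\alpha$ and $sw\alpha$ have the same sign. Hence $\ell(sws)-\ell(sw)=\ell(ws)-\ell(w)=\ell(sw)-\ell(w)$, which gives (b).\hfill$\Box$

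\bigskip

The next lemma is the only computation we need.

\begin{lemma}\label{line}Let $\Lambda$ be a line of type $s$ on which some value of $f$ is an involution $w$, and let $v,v'$ be as in Lemma~\ref{coset}. Then one of the following holds:
\begin{enumerate}
\item[(i)] $v\in f(\Lambda)\subseteq\{v,v'\}$, and in case (b) both values are taken;
\item[(ii)] we are in case (b), and $f=v'$ on $\Lambda$ except at two points, where the values are $sv$ and $vs$.
\end{enumerate}
\end{lemma}
\pf Put $P=P_s$. Replacing $x$ by a conjugate, we may assume $\Lambda=P/B$. Then $x\in P\dot vP$.

In case (b), write $x=p\dot vq$ with $p,q\in P$. For $g\in P$ we have $g^{-1}xg=(g^{-1}p)\dot v(qg)$. Since $\ell(svs)=\ell(v)+2$, it follows that $f(gB)=s^ivs^j$ with $i,j\in\{0,1\}$, where $i=0$ exactly when $gB=pB$, and $j=0$ exactly when $gB=q^{-1}B$. We get (i) if the points $pB$ and $q^{-1}B$ coincide, and (ii) if they do not.

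In case (a) we only have to find a point where $f=v$. Let $P=LR$ be the Levi decomposition with $T\subseteq L$ and $R\subseteq U$, and put $B_L=B\cap L$. As $v\alpha=\alpha$, the element $\dot v$ normalizes $L$ and $B_L$. Thus $x\in R\dot vlR$ for some $l\in L$, and
$$gB_L\mapsto l^{-1}\dot v^{-1}g\dot vB_L$$
is an automorphism of $L/B_L\cong{\mathbb P}^1$. It has a fixed point $gB_L$. For this $g\in L$ we have $g^{-1}\dot vlg\in\dot vB_L$, so $g^{-1}xg\in R\dot vB_LR\subseteq BvB$.\hfill$\Box$

\bigskip

For spherical classes the alternative (ii) never occurs.

\begin{proposition}\label{involutions}If $\gamma$ is spherical, then $W_\gamma$ consists of involutions.
\end{proposition}
\pf Let $I\subseteq\B$ be the set of points where the value of $f$ is an involution. We claim that $X^s\subseteq I$ whenever $X\subseteq I$ is closed and $H$-stable. The statement then follows from (\ref{sweep}) with $X_0=Y_1$.

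Suppose that a line $\Lambda$ of type $s$ contains a point $z\in X$ and is not contained in $I$. Then $\Lambda$ is as in Lemma~\ref{line}(ii). Let $z_1,z_2$ be its two points outside $I$, and let $K$ be the stabilizer of $\Lambda$ in $H$. Distinct lines of type $s$ are disjoint, so points of $\Lambda$ in the same $H$-orbit are in the same $K$-orbit. By Theorem~\ref{finite}, $K$ has finitely many orbits on $\Lambda$.

Since $K$ preserves $f$, it fixes $z_1$ and $z_2$. So it acts on $\Lambda\setminus\{z_1,z_2\}\cong k^*$ by multiplication, through a subgroup of finite index in $k^*$. Hence the orbit $Kz$ is infinite. It lies in the closed set $X\cap\Lambda$, so $\Lambda\subseteq X\subseteq I$, a contradiction.\hfill$\Box$

\begin{proposition}\label{structure}Assume that $W_\gamma$ consists of involutions, and let $w\in W_\gamma$. Then
\begin{enumerate}
\item every conjugate of $w$ lies in $W_\gamma$;
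\item either $w\in C^\gamma$ or $\rk(1-w)<\rk(1-w_\gamma)$;
\item $\dim Y_w\leq\dim Y_1+\frac12\rho(w)$.
\end{enumerate}
\end{proposition}
\pf By the assumption, every line is as in Lemma~\ref{line}(i).

1. Let $s$ be a simple reflection with $sws\neq w$. We are in case (b), so $f$ takes both values $w$ and $sws$ on any line of type $s$ meeting $Y_w$.

2. Take for $X_0$ a point of $Y_w$, form the closed irreducible sets $X_i$ as in (\ref{sweep}), and let $w_i=w(X_i)$. Thus $w_0=w$ and $w_N=w_\gamma$. We have $w_{i-1}\leq w_i$ because $X_{i-1}\subseteq X_i$. The lines of type $s_i$ through $X_{i-1}\cap Y_{w_{i-1}}$ cover a dense subset of $X_i$, so $w_i\in\langle s_i\rangle w_{i-1}\langle s_i\rangle$. Therefore either $w_{i-1}=w_i$, or $(w_{i-1},w_i)$ is a pair $(v,v')$ as in Lemma~\ref{coset}. So each step either stays in the same conjugacy class of $W$ or increases $\rk(1-w_i)$ by one.

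3. We use induction on $\ell(w)$, the case $w=1$ being trivial. Choose $s$ with $sw<w$, so that $w=v'$ in Lemma~\ref{coset}. Every line of type $s$ meeting $Y_w$ meets $Y_v$, that is, $Y_w\subseteq (Y_v)^s$. Hence $v\in W_\gamma$ and $\dim Y_w\leq\dim Y_v+1$, while $\rho(w)=\rho(v)+2$.\hfill$\Box$

\begin{proposition}\label{criterion}For a conjugacy class $\gamma$ the following are equivalent:
\begin{enumerate}
\item $\gamma$ is spherical;
\item $W_\gamma$ consists of involutions;
\item $\dim\gamma=\rho(w_\gamma)$.
\end{enumerate}
\end{proposition}
\pf Proposition~\ref{involutions} says that 1 implies 2. Assume 2. As $Y_{w_\gamma}$ is dense in $\B$, Proposition~\ref{structure}(3) and Lemma~\ref{estimates}(2) give
$$2N\leq 2\dim Y_1+\rho(w_\gamma)\leq 2N-\dim\gamma+\rho(w_\gamma).$$
So $\dim\gamma\leq\rho(w_\gamma)$, and the opposite inequality follows from Lemma~\ref{estimates}(1). Finally, if 3 holds, then the $B$-orbit of any point of $\gamma\cap Bw_\gamma B$ is dense in $\gamma$, again by Lemma~\ref{estimates}(1).\hfill$\Box$

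\bigskip

We can now prove the theorem of Carnovale and Costantini.

\begin{theorem}\label{main}Let $\gamma$ be a spherical unipotent class. Then $\phi(C^\gamma)=\gamma$, and $\rk(1-w)<\rk(1-w_\gamma)$ for all $w$ in any other class of $\phi^{-1}(\gamma)$. That is, $\Psi(\gamma)=C^\gamma$.
\end{theorem}
\pf By Proposition~\ref{involutions}, Proposition~\ref{structure} applies to every spherical class.

Put $\gamma'=\phi(C^\gamma)$ and let $\sigma$ have minimal length in $C^\gamma$. By Proposition~\ref{structure}(1), $\gamma$ meets $B\sigma B$, so $\gamma'\subseteq\overline\gamma$ by the definition of $\phi$. Then $\gamma'$ is spherical by Theorem~\ref{finite}. It meets $B\sigma B$, hence it meets $Bw_\gamma B$ by Proposition~\ref{structure}(1) applied to $\gamma'$. Lemma~\ref{estimates}(1) and Proposition~\ref{criterion} now give
$$\dim\gamma'\geq\rho(w_\gamma)=\dim\gamma.$$
Since $\gamma'\subseteq\overline{\gamma}$, we conclude that $\gamma'=\gamma$.

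If $C\neq C^\gamma$ and $\phi(C)=\gamma$, then $C$ contains an element $w$ of $W_\gamma$, and $\rk(1-w)<\rk(1-w_\gamma)$ by Proposition~\ref{structure}(2).\hfill$\Box$

\begin{remark}{\rm We have not used the uniqueness of the class defining $\Psi(\gamma)$, which is verified type by type in \cite{L2}. For spherical $\gamma$ it is part of what has just been proved.}
\end{remark}

\section{Acknowledgements}

Several steps adapt ideas from the literature. Lemma~\ref{line} is a rank one computation of the kind used in \cite{DL,EG}, and in \cite[\S5]{Ca3} for case (a). Raising subvarieties by minimal parabolic subgroups is the method of \cite{RS,Kn}, and Proposition~\ref{structure}(2) is modelled on the fact that this operation does not lower the rank of a $B$-orbit.

The proof of Proposition~\ref{involutions} descends from Carnovale's proof of \cite[Theorem 2.7]{Ca1}, which moves between single orbits by means of Knop's action of $W$. Working with closed unions of orbits removes the need for that action, and with it the restriction on the characteristic. Proposition~\ref{structure}(1) is \cite[Lemma 2.2]{CC}, whose statement is credited there to K.~Y.~Chan. The comparison of dimensions in Theorem~\ref{main} is that of \cite[Proposition 2.5]{CC}. A short case-free proof of the dimension formula in characteristic zero was given by Lu \cite{Lu}. As we recall it, that proof also links the dense cell to the cell $B$ through involutions, and we claim no priority for this idea.

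\end{document}
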